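\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The Sigma invariants of subgroups of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20J05; Secondary 20F65, 57M07}

\keywords{Thompson's group, PL homeomorphisms, Sigma invariants}

\begin{abstract}
For $m\geq 2$ we compute the Bieri-Neumann-Strebel-Renz invariants $\Sigma^m(G)$ and $\Sigma^m(G;R)$ of every subgroup $G$ of Thompson's group $F$ which has type $F_m$, respectively $FP_m$. Their complement consists of the positive combinations of at most $m$ characters given by slopes at the ends of non-abelian orbitals. The same formula holds for groups of PL homeomorphisms with arbitrary slopes and independent ends. This extends a theorem of Bieri, Neumann and Strebel to all dimensions and proves a conjecture of Spahn and Zaremsky on Stein's groups. An example shows that the formula does not hold for all PL groups.
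\end{abstract}

\maketitle

\section{Introduction}

\subsection{Groups of PL homeomorphisms}
We write $\PL$ for the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, acting on the left. Thompson's group $F$ is the subgroup obtained by requiring dyadic breakpoints and slopes in $\langle 2\rangle$. It has type $F_\infty$ \cite{BrG}. No subgroup of $\PL$ is free of rank 2 \cite{BrSq}.

The \emph{support} $\supp g$ is the set of points moved by $g$. The support of a finitely generated group $G\leq\PL$ has finitely many components, the \emph{orbitals} of $G$. Let $O=(p,q)$ be one of them. Every $G$-orbit in $O$ accumulates at $p$ and at $q$. The \emph{end characters} of $O$ are the non-zero homomorphisms
$$\lambda_O(g)=\log g'(p^+),\qquad \rho_O(g)=\log g'(q^-).$$
We denote by $G_O$ the restriction of $G$ to $O$; restrictions are regarded as subgroups of $\PL$ by extending with the identity. We call $O$ \emph{non-abelian} if $G_O$ is non-abelian. We say that $O$ has \emph{independent ends} if $\ker\lambda_O\cdot\ker\rho_O$ has finite index in $G$.

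\subsection{The Sigma invariants}
A \emph{character} of a finitely generated group $G$ is a homomorphism $\chi:G\to\BR$. The classes $[\chi]$ of non-zero characters under positive scaling form a sphere $S(G)$, and a superscript $c$ denotes complements in that sphere. For $E\subseteq S(G)$ put
$$\conv_{\leq m}E=\{[\chi]\mid 0\neq\chi=a_1e_1+\dots+a_me_m,\ a_i\geq 0,\ [e_i]\in E\}.$$

Suppose $G$ has type $F_m$. Let $X$ be the universal cover of a $K(G,1)$ with one vertex and finite $m$-skeleton, so that $G$ is the vertex set of $X$. Let $X_{\geq r}$ be the largest subcomplex whose vertices have \emph{height} $\chi(g)\geq r$. Then $[\chi]\in\Sigma^m(G)$ if, for some $d\geq 0$, the inclusion $X_{\geq 0}\to X_{\geq -d}$ is trivial on $\pi_j$ for $j<m$. For $m=1$ it is equivalent that the part of the Cayley graph at height $\geq0$ be connected, for any finite generating set.

Throughout, $R$ is a non-zero commutative ring, and $FP_m$ means $FP_m(\BZ)$. We have $[\chi]\in\Sigma^m(G;R)$ if $R$ has type $FP_m$ as a left module over the monoid ring of $\{g\mid\chi(g)\geq0\}$. See \cite{BR,Renz} for these definitions.

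\subsection{Known properties of the invariants}
The invariants are open, and they decrease with $m$. In dimension 0 they are all equal to $S(G)$, and in dimension 1 they all coincide. If $k$ is a residue field of $R$ then
\begin{equation}\label{chain}
\Sigma^m(G)\subseteq\Sigma^m(G;\BZ)\subseteq\Sigma^m(G;R)\subseteq\Sigma^m(G;k),
\end{equation}
and $\Sigma^m(G)=\Sigma^2(G)\cap\Sigma^m(G;\BZ)$ for $m\geq 2$. We list the further results that we use. In (S1)--(S5), $G$ has type $F_m$ (resp. $FP_m(R)$), ``finite type'' refers to the same property, and $\Sigma^m$ is the corresponding invariant.

\begin{enumerate}
\item[(S1)] A subgroup $N\geq G'$ has finite type if and only if $[\chi]\in\Sigma^m(G)$ for every non-zero $\chi$ vanishing on $N$ \cite{BR,Renz}.

\item[(S2)] (Sikorav's criterion.) Let $\Lambda$ be the Novikov ring of formal sums $\sum r_gg$, $r_g\in R$, having finitely many non-zero terms below each height. Then $[\chi]\in\Sigma^m(G;R)$ if and only if $H_j(G;\Lambda)=0$ for $j\leq m$ \cite{Bi}, \cite[Thm.~5.3]{Fi}.

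\item[(S3)] Let $N\geq G'$ have finite type and let $\chi|N\neq0$. If $[\chi|N]\in\Sigma^m(N)$ then $[\chi]\in\Sigma^m(G)$ \cite{Me96,Me97}. (Over any $R$ this follows from (S2) and the spectral sequence of the extension.) The converse holds when $N$ has finite index \cite[Thm.~9.3]{MMV}.

\item[(S4)] Let $G$ be an ascending HNN extension with base $H$ of finite type and stable letter $t$, where $t^{-1}Ht\leq H$. If $\chi(H)=0<\chi(t)$ then $[\chi]\in\Sigma^m(G)$. If moreover $m\geq1$ and $t^{-1}Ht\neq H$, then $[-\chi]\notin\Sigma^1(G)$ \cite[Thm.~2.1]{BGK}.

\item[(S5)] (Homotopical, or with $R=\BZ$.) Let $N\geq G'$ have finite type, and let $\chi$ be a non-zero character of $N$ vanishing on $G'$. Then $[\chi]\in\Sigma^m(N)$ if and only if every extension of $\chi$ to $G$ defines a point of $\Sigma^m(G)$ \cite{KM}.

\item[(S6)] For groups $G,H$ of the relevant finiteness type, $\Sigma^m(G\times H)^c$ is contained in the union of the joins $\Sigma^j(G)^c*\Sigma^{m-j}(H)^c$, $0\leq j\leq m$. This is Meinert's inequality, valid for both kinds of invariant \cite{Ge}. Over a field it is an equality \cite{BG}.

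\item[(S7)] Let $K$ have type $FP_2(R)$ and no non-abelian free subgroup, and let $K/K_0\cong\BZ$. Then $K=K_0\rtimes\langle u\rangle$, where $K_0$ is the ascending union of the groups $u^nHu^{-n}$, $n\geq 0$, for some finitely generated $H$ \cite[Thm.~A]{BS78}.
\end{enumerate}

\subsection{Sigma invariants of PL groups}
For a finitely generated $G\leq\PL$, let $E(G)\subseteq S(G)$ be the finite set of classes of end characters of non-abelian orbitals.

Bieri, Neumann and Strebel \cite[Thm.~8.1]{BNS} proved that $\Sigma^1(G)^c=E(G)$ when $G$ has a single orbital $O$ and $G=\ker\lambda_O\cdot\ker\rho_O$; Strebel \cite{Str} relaxed this to finite index. In higher dimensions, Bieri, Geoghegan and Kochloukova \cite{BGK} computed the invariants of $F$ and of its direct powers; Witzel and Zaremsky \cite{WZ} gave a Morse-theoretic proof for $F$. Later computations cover the Higman-Thompson groups \cite{K12,Z}, the Stein group $F_{2,3}$ and its close relatives \cite{SZ}, and the golden mean Thompson group \cite{MNS}. These arguments rely on the self-similarity of a particular group, or on a complex built for it. Our first theorem applies to subgroups of $F$ with no such structure given.

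\medskip
{\bf Theorem A.} {\it Let $G$ be a subgroup of $F$ of type $FP_2$ or, more generally, a subgroup of $\PL$ of type $FP_2$ whose slopes lie in a cyclic group. Let $m\geq1$. If $G$ has type $FP_m$ then, for every ring $R$,
$$\Sigma^m(G;R)^c=\conv_{\leq m}E(G).$$
If $G$ has type $F_m$ then $\Sigma^m(G)^c$ is the same set.}

\medskip
The second theorem allows arbitrary slopes. For one orbital it is the theorem of Bieri, Neumann and Strebel in all dimensions.

\medskip
{\bf Theorem B.} {\it The conclusions of Theorem A hold for every finitely generated $G\leq\PL$ all of whose non-abelian orbitals have independent ends.}

\medskip
Let $P\neq1$ be a multiplicative group of positive reals, let $A\subseteq \BR$ be a $\BZ[P]$-submodule, and let $0<\ell\in A$. The Bieri-Strebel group $G([0,\ell];A,P)$ consists of the increasing PL homeomorphisms of $[0,\ell]$ with breakpoints in $A$ and slopes in $P$ \cite{BS16}. When $P=\langle n_1,\dots,n_s\rangle$ for integers $n_i\geq2$, $A=\BZ[1/(n_1\cdots n_s)]$ and $\ell\in\BZ$, these are Stein's groups, which have type $F_\infty$ \cite{Stein}.

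\medskip
{\bf Corollary C.} {\it Let $G=G([0,\ell];A,P)$ have type $F_m$, $m\geq2$, and let $\lambda,\rho$ be its end characters. Then $\Sigma^m(G)^c=\Sigma^m(G;R)^c$ is the closed interval $\conv_{\leq2}\{[\lambda],[\rho]\}$. For Stein's groups this holds for all $m\geq 2$.}

\medskip
The last assertion was conjectured by Spahn and Zaremsky \cite{SZ}. They also asked whether $\Sigma^2=\Sigma^\infty$ for Bieri-Strebel groups of type $F_\infty$, where $\Sigma^\infty=\bigcap_m\Sigma^m$. Corollary C gives a positive answer for compact intervals.

Section \ref{criteria} contains two general criteria. Section \ref{blocks} computes the invariants of certain groups which we call blocks. Its main step, Proposition \ref{finite}, produces the subgroups of finite type that self-similarity provides in \cite{BGK,SZ}. Section \ref{proof} reduces Theorems A and B to blocks. In Section \ref{conseq} we deduce Corollary C, and we show that the formula fails for a subgroup of $F_{2,3}$ of type $F_\infty$.

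\section{Two criteria}\label{criteria}

In this section $\Lambda$ is the Novikov ring of $G$ over $\BZ$ for the character $\chi$. We use a standard observation:
\begin{equation}\label{centre}
H_*(L;\Lambda)=0\ \text{ if $L\leq G$ has a central element $z$ with $\chi(z)\neq0$.}
\end{equation}
Indeed, $1-z$ acts on this homology as zero, and it is a unit of $\Lambda$.

\begin{prop}\label{central}
Let $M\trianglelefteq G$ and let $\chi$ be a character of $G$. Suppose every finite subset of $M$ is centralized by some $z\in M$ with $\chi(z)\neq0$. If $G$ has type $FP_m$ then $[\chi]\in\Sigma^m(G;\BZ)$, and if $G$ has type $F_m$ then $[\chi]\in\Sigma^m(G)$.
\end{prop}

\begin{proof}
The group $M$ is a directed union of subgroups as in (\ref{centre}), so $H_*(M;\Lambda)=0$. Hence $H_*(G;\Lambda)=0$, and (S2) gives the first claim.

It remains to show that $[\chi]\in\Sigma^2(G)$ when $G$ is finitely presented. Following Renz \cite{Renz}, we construct a self-map of the Cayley complex $X$ which raises height. Let $S$ be the finite generating set. Choose $z\in M$ with $\chi(z)\geq1$, and then $y\in M$ with $\chi(y)\geq1$ commuting with $z$ and with all $z_s=szs^{-1}$, $s\in S$. Fix words for these elements. Let $\phi_n:X^1\to X^1$ be the equivariant map which sends the vertex $g$ to $gz^n$, and the edge from $g$ to $gs$ to the path labelled
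$$y^nz^{-n}z_s^ny^{-n}s.$$
This path ends at $gsz^n$. Below, $c_1,c_2,c_3$ are constants independent of $n$.

Let $\omega$ be the image under $\phi_n$ of a defining relator read from the vertex 1. Then $\omega$ lies in $X_{\geq n-c_1}$. Every vertex of $\omega$ has the form $uv$, where $v$ has length at most $c_1$ and $u$ lies in a finitely generated subgroup $M_0\leq M$ independent of $n$. Choose $w\in M$ centralizing $M_0$ with $\chi(w)>0$. Since $wuv=uv\cdot v^{-1}wv$, corresponding vertices of $\omega$ and $w\omega$ are at distance at most $c_2$. The two loops therefore bound an annulus divided into loops of bounded length, so they are homotopic in $X_{\geq n-c_3}$. Translating this homotopy, we see that $\omega$ is homotopic in $X_{\geq n-c_3}$ to every $w^j\omega$, $j\geq 0$. For large $j$ the loop $w^j\omega$ bounds a disc in $X_{\geq n}$.

So for large $n$ the map $\phi_n$ extends to an equivariant cellular map $\phi:X\to X$ with $\phi(X_{\geq r})\subseteq X_{\geq r+1}$ for all $r$. As $X$ is simply connected, $\phi|X^1$ is equivariantly homotopic to the inclusion, by a homotopy which lowers height by at most some $d$. A loop in $X_{\geq0}$ is thus homotopic in $X_{\geq-d}$ to all its images under powers of $\phi$. The loop bounds a disc in $X$, so these images eventually bound discs in $X_{\geq0}$.
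\end{proof}

For $H\leq K$ let $\Delta(K,H)$ be the kernel of the augmentation $\BZ[K/H]\to\BZ$.

\begin{prop}\label{descent}
Let $G=K\rtimes\langle s\rangle$, where $s$ has infinite order and centralizes a subgroup $H\leq K$.
\begin{enumerate}
\item If $G$ has type $FP_m$, $m\geq 1$, and the $\BZ K$-module $\Delta(K,H)$ has type $FP_{m-1}$, then $K$ has type $FP_m$.
\item If $G$ is finitely presented, $H$ is finitely generated, and $K$ is obtained from $H$ by adding finitely many generators and relations, then $K$ is finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\chi$ be any character with kernel $K$. After inverting $s$ if necessary, $\chi(s)>0$. Put $L=H\times\langle s\rangle$. The $\BZ G$-module $\Delta=\Delta(G,L)$ restricts to $\Delta(K,H)$. Let $C$ be a free $\BZ K$-resolution of $\Delta$, finitely generated in degrees $\leq m-1$. There is an exact sequence
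$$0\to\BZ G\otimes_K\Delta\xrightarrow{\,1-\sigma\,}\BZ G\otimes_K\Delta\to\Delta\to0,\qquad\sigma(g\otimes x)=gs\otimes s^{-1}x.$$
The map $\sigma$ lifts to a chain endomorphism of $\BZ G\otimes_KC$ whose matrices have entries in $s\BZ K$, and the mapping cone of $1-\sigma$ resolves $\Delta$. On $\Lambda\otimes_KC_j$ the map $1-\sigma$ is invertible for $j\leq m-1$, by the geometric series. Hence $\Tor^{\BZ G}_j(\Lambda,\Delta)=0$ for $j\leq m-1$.

By (\ref{centre}), $\Tor^{\BZ G}_*(\Lambda,\BZ[G/L])=H_*(L;\Lambda)=0$. The long exact sequence now gives $H_j(G;\Lambda)=0$ for $j\leq m$. Apply (S2) and (S1).

(2) Write $K=\langle X\cup Y\mid\mathcal R\cup\mathcal T\rangle$, where $X,Y,\mathcal T$ are finite, $X$ generates $H$, and $\mathcal R$ consists of words in $X$. Lift conjugation by $s$ and by $s^{-1}$ to endomorphisms $\alpha,\beta$ of the free group on $X\cup Y$ which fix $X$. For a finite $\mathcal R_0\subseteq\mathcal R$ put $\widetilde K=\langle X\cup Y\mid\mathcal R_0\cup\mathcal T\rangle$.

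If $\mathcal R_0$ is large enough then $\alpha(\mathcal T)$ and $\beta(\mathcal T)$ are trivial in $\widetilde K$, and $\alpha\beta(y)=\beta\alpha(y)=y$ in $\widetilde K$ for $y\in Y$. Since $\alpha$ and $\beta$ fix the words in $\mathcal R_0$, they induce mutually inverse automorphisms of $\widetilde K$. The group $G$ is the quotient of $\widetilde K\rtimes_\alpha\BZ$ by the relators $\mathcal R$. As $G$ is finitely presented, finitely many of these suffice. After adding them to $\mathcal R_0$, the map $\widetilde K\rtimes_\alpha\BZ\to G$ is an isomorphism, and so $K\cong\widetilde K$.
\end{proof}

\section{The Sigma invariants of a block}\label{blocks}

\subsection{The action on one orbital}
Let $O=(p,q)$ be an orbital of a finitely generated group $G\leq\PL$. Let $M_O$ be the set of those $x\in O$ for which every neighborhood of $x$ contains a $G$-translate of every compact subset of $O$. This set is $G$-invariant and closed in $O$. Let $Q_O\trianglelefteq G$ be its pointwise stabilizer. Part (2) of the next lemma is a variant of an argument in \cite{BNS,Str}, and part (3) uses Higman's commutator trick.

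\begin{lemma}\label{minimal}
Suppose $\lambda_O(t)<0$ and $\rho_O(t)<0$ for some $t\in G$.
\begin{enumerate}
\item $M_O$ is non-empty and has no isolated point, and $G'\not\leq Q_O$. In particular $O$ is non-abelian.
\item If $N\trianglelefteq G$ and $N\leq Q_O$, then $\lambda_O$ and $\rho_O$ define points of $\Sigma^1(G/N)^c$.
\item If $N\trianglelefteq G$ and $N\not\leq Q_O$, then every compact subset of $O$ is moved off itself by an element of $N$. If $N_1,N_2$ are two such subgroups then $[N_1,N_2]\not\leq Q_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $tx<x$ near $p$ and $tx>x$ near $q$, so $t$ has a largest fixed point $y$ in $O$. Any compact subset of $O$ can be translated into $(y,q)$, where $t^{-n}$ converges to $y$. Thus $y\in M_O$. Being invariant, $M_O$ accumulates at both ends of $O$. Every neighborhood of a point of $M_O$ contains a translate of a pair of points of $M_O$, so no point is isolated. Choose $g$ with $gy>y$. If $G'\leq Q_O$ then $tgy=gty=gy$, contrary to the choice of $y$.

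(2) Both characters vanish on $Q_O$, since $M_O$ accumulates at both ends. Choose $\epsilon>0$ so that the members of a finite symmetric generating set are affine on $I=[p,p+\epsilon]$. Suppose $[\lambda_O]\in\Sigma^1(G/N)$. Then every $g\in G'$ is congruent modulo $N$ to a word $s_1\cdots s_n$ with $\lambda_O(s_1\cdots s_i)\geq0$ for all $i$. By induction on $i$, the map $(s_1\cdots s_i)^{-1}$ is affine on $I$ with slope at most 1. For $i=n$ the slope is 1, so $g$ fixes $M_O\cap I$ pointwise. Since $G'$ is normal and every orbit in $O$ meets $I$, we get $G'\leq Q_O$, contradicting (1). The case of $\rho_O$ is symmetric.

(3) Some $n\in N$ moves a neighborhood of a point of $M_O$ off itself. A given compact set has a translate in that neighborhood, so a conjugate of $n$ moves it off itself.

Now let $c\in G'$ move a point $x\in M_O$. The closure of $O\cap\supp c$ is compact in $O$, and we choose $n_1\in N_1$ moving it off itself. Then $c_1=cn_1c^{-1}n_1^{-1}$ lies in $N_1\cap G'$ and moves $x$. Repeating this with $c_1$ and $N_2$ gives an element of $[N_1,N_2]$ which moves $x$.
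\end{proof}

We also isolate an argument from \cite[Sec.~2.3]{BGK}.

\begin{lemma}\label{BS}
Let $K\leq\PL$ have type $FP_2(R)$, let $K/K_0\cong\BZ$, and let $O$ be a $K$-invariant open interval. Suppose each element of $K_0$ is the identity near both ends of $O$, while $O\cap\supp K_0$ accumulates at both ends. Then the element $u$ of {\rm(S7)} has slope less than 1 at both ends of $O$.
\end{lemma}

\begin{proof}
Otherwise one end has a neighborhood $V\subseteq O$ which misses $\supp H$ and satisfies $u^{-1}V\subseteq V$. Then $V$ misses $\supp K_0=\bigcup_{n\geq0}u^n\supp H$, a contradiction.
\end{proof}

\subsection{Blocks and their subgroups of finite type}
Let $\Gamma\leq\PL$ be non-trivial and finitely generated, with support $U$. Let $B$ be the intersection of the kernels of all its end characters. Thus $B$ consists of the elements supported in compact subsets of $U$, and $\Gamma/B$ is free abelian of finite rank. For a compact $J\subseteq U$, let $B_J$ be the subgroup of elements supported in $J$.

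Call $g\in\Gamma$ \emph{small} if every compact subset of $U$ is fixed pointwise by some conjugate of $g$. Call $t\in\Gamma$ \emph{outward} if every end character is negative on $t$. We say that $\Gamma$ is a \emph{block} if:
\begin{enumerate}
\item[(B1)] every element of $B$ is small, and the subgroup $D$ generated by the small elements has finite index in $\Gamma$;
\item[(B2)] there is an outward element, and the set $\{[\lambda_O],[\rho_O]\}$ is the same for all orbitals $O$.
\end{enumerate}
We then write this set as $\{[\lambda],[\rho]\}$; it is $E(\Gamma)$, by Lemma \ref{minimal}(1). Its two points may coincide, but they are not antipodal.

Let $g\in D$ and let $J\subseteq U$ be compact. Write $g$ as a product of small elements, and replace each factor by a conjugate fixing $J$ pointwise. This does not change the coset $gB$. Hence:
\begin{equation}\label{approx}
\begin{gathered}
\text{$gB$ contains an element fixing $J$ pointwise, and}\\
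\text{$g$ agrees on $J$ with an element of $B$.}
\end{gathered}
\end{equation}

\begin{prop}\label{finite}
Let $\Gamma$ be a block of type $FP_m$ (resp. $F_m$), $m\geq0$.
\begin{enumerate}
\item For every compact $J\subseteq U$ there are a compact $J^*\subseteq U$ and a group $H$ of type $FP_m$ (resp. $F_m$) with $B_J\leq H\leq B_{J^*}$.
\item Every outward element has a positive power $t\in D$ such that $B\langle t\rangle$ is an ascending HNN extension with stable letter $t$, whose base $H$ has type $FP_m$ (resp. $F_m$) and lies in some $B_{J^*}$.
\end{enumerate}
\end{prop}

\begin{proof}
For an outward $t$, call a compact set $J\subseteq U$ \emph{$t$-large} if $J\subseteq tJ$ and every compact subset of $U$ lies in some $t^nJ$. Every compact subset of $U$ is contained in a $t$-large set: in each orbital take an interval whose endpoints are close enough to the ends.

First, (1) implies (2). Apply (1) to a $t$-large $J$. For all large $n$ we have $t^{-n}J^*\subseteq J$, so that $t^{-n}Ht^n\leq B_J\leq H$. The conjugates of $H$ by the powers of $t^n$ exhaust $B$, and we may take $t^n\in D$.

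We prove (1) by induction on $m$. For $m=0$ take $H=B_J$. Let $m\geq1$, and let $t$, $H$, $J^*$ be given by (2) in dimension $m-1$.

\smallskip
\emph{Step 1: $K_1=B\langle t\rangle$ has type $FP_m$ (resp. $F_m$).}
Choose $s_2,\dots,s_r\in D$ which, together with $t$, give a basis of a subgroup of finite index in $\Gamma/B$. By (\ref{approx}) we may assume that they fix $J^*$ pointwise, and so centralize $H$. Put $K_i=K_{i-1}\rtimes\langle s_i\rangle$. Each $K_i$ has type $FP_{m-1}$, because $H$ does.

The cellular chain complex of the Bass-Serre tree gives $\Delta(K_1,H)\cong\BZ[K_1/H]$, a module of type $FP_{m-1}$. There are exact sequences
$$0\to\BZ K_i\otimes_{K_{i-1}}\Delta(K_{i-1},H)\to\Delta(K_i,H)\to\Delta(K_i,K_{i-1})\to0,$$
in which $\Delta(K_i,K_{i-1})\cong\BZ[K_i/K_{i-1}]$. Hence every $\Delta(K_i,H)$ has type $FP_{m-1}$.

The group $K_r$ has finite index in $\Gamma$, so it has type $FP_m$. Proposition \ref{descent}(1) passes this property down to $K_{r-1},\dots,K_1$. If $m\geq2$ then $H$ is finitely generated, and each $K_i$ is obtained from $H$ by adding finitely many generators and relations. In that case Proposition \ref{descent}(2) passes finite presentability down in the same way.

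\smallskip
\emph{Step 2: for every $t$-large $J$ there is an embedding $\theta:K_1\to B$ which is the identity on $B_J$ and whose image lies in some $B_{J^{**}}$.}
The group $K_1$ is also an ascending HNN extension with base $B_J$ and stable letter $t$. By (\ref{approx}), some $h\in B$ agrees with $t^{-1}$ on $J$. Then $hbh^{-1}=t^{-1}bt$ for $b\in B_J$. So the identity of $B_J$ extends to a homomorphism $\theta:K_1\to B$ with $\theta(t)=h^{-1}$. (This device comes from the theory of conjugacy idempotents \cite{FH}.) Its image $\langle B_J,h\rangle$ is supported in a compact subset of $U$.

The map $\theta$ is injective on each $t^nB_Jt^{-n}$, hence on $B$. Its kernel therefore centralizes $B$. Fix an orbital $O$. An element centralizing $B$ fixes the points $\inf(O\cap\supp b)$, where $b\in B$ is non-trivial on $O$. These points form a non-empty $\Gamma$-invariant subset of $O$, which accumulates at the left end. Thus $\ker\theta\leq K_1\cap\ker\lambda_O=B$, and $\theta$ is injective.

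\smallskip
The groups $\theta(K_1)\cong K_1$ prove (1) in dimension $m$.
\end{proof}

\begin{theorem}\label{blockthm}
Let $\Gamma$ be a block of type $FP_m$, $m\geq 1$. Then
$$\Sigma^m(\Gamma;R)^c=\conv_{\leq m}\{[\lambda],[\rho]\}.$$
If $\Gamma$ has type $F_m$, the same holds for $\Sigma^m(\Gamma)^c$.
\end{theorem}

The proof occupies the next two subsections. Let $\mathcal I$ denote the closed interval $\conv_{\leq2}\{[\lambda],[\rho]\}$.

\subsection{Characters outside the interval}\label{outside}
Let $[\chi]\notin\mathcal I$. We show that $[\chi]\in\Sigma^m(\Gamma;\BZ)$, and that $[\chi]\in\Sigma^m(\Gamma)$ if $\Gamma$ has type $F_m$.

Suppose $\chi(z)\neq0$ for some $z\in B$. Since $z$ is small, every finite subset of $B$ is centralized by a conjugate of $z$. Proposition \ref{central} applies with $M=B$.

Suppose $\chi(B)=0$. As $\chi$ is not in the cone spanned by $\lambda$ and $\rho$, there is $v\in(\Gamma/B)\otimes\BR$ with $\lambda(v),\rho(v)\leq0<\chi(v)$. Adding a small multiple of an outward element makes the inequalities strict. The open cone defined by the strict inequalities contains a lattice point, so there is an outward $t$ with $\chi(t)>0$. Replace $t$ by the power given by Proposition \ref{finite}(2). By (S4) the restriction of $\chi$ lies in $\Sigma^m$ of $B\langle t\rangle$, and (S3) completes the argument.

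\subsection{Characters in the interval}
By Lemma \ref{minimal}(2), $[\lambda]$ and $[\rho]$ are not in $\Sigma^1(\Gamma)$. If they coincide, Theorem \ref{blockthm} is proved. So assume that $\lambda$ and $\rho$ are linearly independent. Every orbital then has a $\lambda$-end and a $\rho$-end.

\smallskip
\emph{The interior of $\mathcal I$ lies in $\Sigma^1(\Gamma)$.}
Let $\chi=a\lambda+b\rho$ with $a,b>0$. Choose $s,\tilde s\in D$ on which $\chi$ is positive, with $\lambda(s)<0$ and $\rho(\tilde s)<0$. Then $\rho(s)>0$ and $\lambda(\tilde s)>0$. In each orbital $O$ choose $x_O$ such that $s^nx_O$ tends to the $\lambda$-end, and $y_O$ such that $\tilde s^ny_O$ tends to the $\rho$-end. Let $J_n$ be the union of the closed intervals with endpoints $s^nx_O$ and $\tilde s^ny_O$.

By (\ref{approx}) there are $h,\tilde h\in B$ with $hx_O=sx_O$ and $\tilde hy_O=\tilde sy_O$ for all $O$. For $n\geq0$ put $h_n=s^nhs^{-n}$ and $\tilde h_n=\tilde s^n\tilde h\tilde s^{-n}$. The $\rho$-ends are repelling for $s$, so the supports of all the $h_n$ miss a fixed neighborhood of those ends. Likewise the supports of the $\tilde h_n$ miss a fixed neighborhood of the $\lambda$-ends. Hence there is $n_0$ such that
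$$h_n\tilde h_nJ_n=J_{n+1}\qquad(n\geq n_0).$$
It follows that $B$ is generated by $B_{J_{n_0}}$ and the elements $h_n,\tilde h_n$. By Proposition \ref{finite}(1), $B_{J_{n_0}}$ lies in a finitely generated subgroup of $B$.

Since $\chi(B)=0$ and $\chi(s),\chi(\tilde s)>0$, there is $d$ such that every element of $B$ is joined to 1 by a path in the Cayley graph at height $\geq-d$. If $\chi(g)\geq0$, reorder a word for $g$ so that the letters of positive height come first. As $\Gamma/B$ is abelian, the new word labels a path at height $\geq0$ from an element of $B$ to $g$. Thus $[\chi]\in\Sigma^1(\Gamma)$.

\smallskip
\emph{If $m\geq2$ then $\mathcal I$ misses $\Sigma^2(\Gamma;R)$.}
Let $s\in\Gamma$ satisfy $\lambda(s)<0<\rho(s)$. No element of $s^{\pm1}B$ has slope less than 1 at both ends of an orbital. By Lemma \ref{BS}, $B\langle s\rangle$ does not have type $FP_2(R)$. So (S1) gives a point $[\chi]\notin\Sigma^2(\Gamma;R)$ with $\chi(s)=0$. By Subsection \ref{outside} it lies in $\mathcal I$, and therefore
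$$[\chi]=[\rho(s)\lambda-\lambda(s)\rho].$$
As $s$ varies these points are dense in $\mathcal I$, and $\Sigma^2(\Gamma;R)^c$ is closed. In view of (\ref{chain}), this proves Theorem \ref{blockthm}. \hfill$\square$

\section{Proof of Theorems A and B}\label{proof}

Call an orbital $O$ of $G$ \emph{tame} if $G_O$ is a block. Both theorems follow from the next two statements.

\begin{prop}\label{tame}
A non-abelian orbital $O$ of a finitely generated group $G\leq\PL$ is tame in each of the following cases:
\begin{enumerate}
\item $O$ has independent ends;
\item $G$ has type $FP_2$ and the slopes of $G_O$ lie in a cyclic group.
\end{enumerate}
\end{prop}

\begin{theorem}\label{general}
The conclusions of Theorem A hold for every finitely generated $G\leq\PL$ whose non-abelian orbitals are tame.
\end{theorem}

\subsection{Proof of Proposition \ref{tame}}
Write $O=(p,q)$. An element of $G_O$ which is the identity near one end of $O$ is small, because compact sets can be translated towards that end. This gives the first half of (B1). In case (1) it also gives the second half. Moreover in that case $\lambda_O(\ker\rho_O)$ and $\rho_O(\ker\lambda_O)$ are non-zero, so there is an outward element.

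In case (2), the image of $(\lambda_O,\rho_O)$ lies in a lattice $c\BZ^2$. If it has rank 2 we are in case (1). Suppose it has rank 1, and apply Lemma \ref{BS} to $K=G$ and $K_0=\ker\lambda_O=\ker\rho_O$. After restricting to $O$, we have $G_O=B\rtimes\langle u\rangle$ with $u$ outward, and $B$ is the ascending union of the groups $u^nHu^{-n}$ with $H$ finitely generated. It suffices to find one small element outside $B$.

We count orbits of breakpoints; Golan \cite{Go} combines such a count with (S7) in her study of closed subgroups of $F$. For $L\leq G_O$, let $Z(L)$ be the set of $z\in O$ such that some element of $L$ fixes $z$ and has different left and right slopes there. Then $Z(gLg^{-1})=gZ(L)$ for $g\in G_O$. By the chain rule, $Z(H)$ lies in the $H$-orbits of the breakpoints of a finite generating set. So it consists of finitely many $H$-orbits, say $l$. Any $l+1$ points of $Z(B)$ lie in a single $Z(u^nHu^{-n})$, and hence two of them are in the same $B$-orbit. Applying this to $z,uz,\dots,u^lz$, we obtain:
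\begin{equation}\label{fix}
\text{every $z\in Z(B)$ is fixed by an element of $G_O\smallsetminus B$.}
\end{equation}

Put $M=M_O$. By Lemma \ref{minimal}(1), some $b\in B$ moves a point of $M$. Let
$$x=\inf(M\cap\supp b),\qquad x_0=\sup(M\cap(p,x)),\qquad z=\inf(\supp b\cap(x_0,q)).$$
The element $b$ fixes $x$. So $M\cap\supp b$ accumulates at $x$ from the right, and $b'(x^+)\neq1$. Since $M$ has no isolated point, it accumulates at $x_0$ from the left. As $b$ fixes $M\cap(p,x]$ pointwise, it is the identity just to the left of $x_0$. Therefore $b$ is the identity just to the left of $z$, but not just to the right, and $z\in Z(B)$. Also $x_0\leq z\leq x$, whence $x=\inf(M\cap(z,q))$.

By (\ref{fix}), some $g\in G_O\smallsetminus B$ fixes $z$, and it must then fix $x$. The slopes lie in a cyclic group and $b'(x^+)\neq1$. So there are integers $i\neq0$ and $j$ such that $g^ib^j$ is the identity on an interval $(x,x+\epsilon)$. That interval meets $M$, so $g^ib^j$ is small. It does not lie in $B$. \hfill$\square$

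\subsection{Grouping the orbitals}
From now on $G$ is as in Theorem \ref{general}. Lemma \ref{minimal} applies to every non-abelian orbital. Let $N_O$ be the kernel of $G\to G_O$, so that $N_O\leq Q_O$.

\begin{lemma}\label{classes}
Let $O,O^*$ be non-abelian orbitals with $N_O\leq Q_{O^*}$. Then $Q_O=Q_{O^*}$ and $\{[\lambda_O],[\rho_O]\}=\{[\lambda_{O^*}],[\rho_{O^*}]\}$.
\end{lemma}

\begin{proof}
Suppose $Q_{O^*}\not\leq Q_O$, and let $a,b\in G'$. By Lemma \ref{minimal}(3) there is $n\in Q_{O^*}$ such that $nan^{-1}$ and $b$ have disjoint supports in $O$. Their commutator lies in $N_O\leq Q_{O^*}$, so $[a,b]\in Q_{O^*}$. Thus $G''\leq Q_{O^*}$, contradicting parts (1) and (3) of that lemma.

Hence $N_{O^*}\leq Q_{O^*}\leq Q_O$. The hypothesis is therefore symmetric, and $Q_O=Q_{O^*}$. By Lemma \ref{minimal}(2), the end characters of $O^*$ define points of $\Sigma^1(G_O)^c$. This set is $\{[\lambda_O],[\rho_O]\}$ by Theorem \ref{blockthm}. Symmetry gives the other inclusion.
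\end{proof}

Divide the non-abelian orbitals into classes $C_1,\dots,C_r$ according to the subgroup $Q_O$. Let $Q_i$ be the subgroup belonging to $C_i$, and let $U_i$ be the union of the orbitals in $C_i$.

\begin{lemma}\label{simult}
Let $N\trianglelefteq G$ with $N\not\leq Q_i$, let $O_1\in C_i$, and let $g\in G$. Suppose every compact subset of $O_1$ is fixed pointwise by an $N$-conjugate of $g$. Then the same is true for every compact subset of $U_i$. The supposition holds if both end characters of $O_1$ vanish on $g$.
\end{lemma}

\begin{proof}
The last sentence follows from Lemma \ref{minimal}(3). For the rest we add one orbital at a time. Assume the assertion for a union $V\supseteq O_1$ of orbitals of $C_i$, and let $O$ be another orbital of $C_i$. Let $J\subseteq V$ and $J^*\subseteq O$ be compact, and let $l$ be the number of components of $O\cap\supp g$.

Fix $b\in G'\smallsetminus Q_i$ and put $x=\inf(M_O\cap\supp b)\in O$. The group $N$ has no fixed point in $O$, so there are $f_0,\dots,f_l\in N$ and $h_1,\dots,h_l\in G$ with
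$$f_0J^*<h_1x<f_1J^*<\dots<h_lx<f_lJ^*.$$
Put $b_j=h_jbh_j^{-1}$. By assumption, some $N$-conjugate $g^*$ of $g$ fixes pointwise all the sets $f_jJ$ and $O_1\cap\supp b_j$. Then $[g^*,b_j]\in N_{O_1}\leq Q_i$, so $g^*$ and $b_j$ commute on $M_O$. Hence $g^*$ preserves $M_O\cap\supp b_j$ and fixes its infimum $h_jx$.

Consequently each of the $l$ components of $O\cap\supp g^*$ meets at most one of the $l+1$ sets $f_jJ^*$. So $g^*$ fixes one of these sets pointwise, and the corresponding $f_j^{-1}g^*f_j$ fixes $J\cup J^*$ pointwise.
\end{proof}

Let $\Gamma_i$ be the restriction of $G$ to $U_i$, with subgroups $B_i\leq D_i$ defined as in Section \ref{blocks}. Let $\Gamma_0$ be the restriction of $G$ to the union of the abelian orbitals. Then
$$G\leq\widehat G:=\Gamma_0\times\Gamma_1\times\dots\times\Gamma_r\leq\PL.$$

\begin{prop}\label{structure}
For $i\geq1$ the group $\Gamma_i$ is a block, and $B_i'\leq G''$.
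\end{prop}

\begin{proof}
Let $O_1\in C_i$. By Lemma \ref{simult} with $N=G$, an element which is small in $G_{O_1}$ is small in $\Gamma_i$. So (B1) for $G_{O_1}$ implies (B1) for $\Gamma_i$. Condition (B2) follows from Lemma \ref{classes}.

Let $N$ be the intersection of $G''$ with the groups $N_O$ for all orbitals $O\notin C_i$. None of these normal subgroups lies in $Q_i$. For non-abelian $O$ this is Lemma \ref{classes}; for $G''$, and for abelian $O$ (where $N_O\geq G'$), it follows from Lemma \ref{minimal}. By Lemma \ref{minimal}(3), $N\not\leq Q_i$.

The group $N$ is supported in $U_i$, so it is a normal subgroup of $\Gamma_i$. Given $a,b\in B_i$, Lemma \ref{simult} provides $n\in N$ such that $nan^{-1}$ commutes with $b$. Thus $[a,b]\in N\leq G''$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $G$ have type $FP_m$ (resp. $F_m$), and let $\Sigma^m$ denote the invariant over $\BZ$ (resp. the homotopical invariant). Put
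$$\widehat B=B_1\times\dots\times B_r,\qquad G_0=G\cap(\Gamma_0\times D_1\times\dots\times D_r),\qquad G_1=G_0\widehat B.$$
The group $G_0$ has finite index in $G$ and contains $G'$. By Proposition \ref{structure}, $\widehat B'\leq G''\leq G_0'$. By (\ref{approx}), an element of $D_i$ acts on any given $b\in B_i$ as an element of $B_i$ does, so $[D_i,B_i]\leq B_i'$. It follows that
$$G_1'=G_0'\leq G_0,\qquad \widehat G'\leq\widehat B\leq G_1,$$
and that the finitely generated group $\widehat G/\widehat B'$ is virtually nilpotent. Thus $G_1/G_0$ and $\widehat G/G_1$ are finitely generated abelian groups. Hence $G_0$, $G_1$, $\widehat G$ and the direct factors $\Gamma_i$ all have type $FP_m$ (resp. $F_m$).

Since $\Gamma_0$ is abelian, $\Sigma^m(\Gamma_0)^c$ is empty. Theorem \ref{blockthm} and (S6) give, for every field $k$,
\begin{equation}\label{product}
\Sigma^m(\widehat G)^c\subseteq\conv_{\leq m}E(\widehat G)\subseteq\Sigma^m(\widehat G;k)^c.
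\end{equation}
The groups $G$ and $\widehat G$ have the same non-abelian orbitals, and the end characters of $\widehat G$ restrict to those of $G$.

\smallskip
Suppose $[\chi]\in\conv_{\leq m}E(G)$. Then $\chi$ extends to a character $\widehat\chi$ with $[\widehat\chi]\in\conv_{\leq m}E(\widehat G)$. If $[\chi]$ were in $\Sigma^m(G;k)$, then (S3), applied successively to $G_0\leq G$, $G_0\leq G_1$ and $G_1\leq\widehat G$, would give $[\widehat\chi]\in\Sigma^m(\widehat G;k)$. This contradicts (\ref{product}).

\smallskip
Suppose $[\chi]\notin\conv_{\leq m}E(G)$. Let $\mu$ be any extension of $\chi|G_0$ to $G_1$. We claim that $[\mu]\in\Sigma^m(G_1)$.

Assume first that $\mu(z)\neq0$ for some $z\in B_i$. Apply Lemma \ref{simult} with $N=G'$, whose restriction to $U_i$ lies in $B_i$. It shows that every finite subset of $B_i$ is centralized by a $B_i$-conjugate of $z$. Proposition \ref{central} with $M=B_i$ proves the claim in this case.

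Otherwise $\mu$ vanishes on $\widehat B\geq\widehat G'$. Any extension $\nu$ of $\mu$ to $\widehat G$ agrees with $\chi$ on $G_0$, hence on $G$. So $[\nu]\notin\conv_{\leq m}E(\widehat G)$, and $[\nu]\in\Sigma^m(\widehat G)$ by (\ref{product}). The claim now follows from (S5).

As $\chi$ vanishes on $G_1'=G_0'$, a second application of (S5) gives $[\chi|G_0]\in\Sigma^m(G_0)$. Then $[\chi]\in\Sigma^m(G)$ by (S3).

\smallskip
We have shown that $\Sigma^m(G)^c\subseteq\conv_{\leq m}E(G)\subseteq\Sigma^m(G;k)^c$ for all fields $k$. By (\ref{chain}) this proves Theorem \ref{general}, and with it Theorems A and B. \hfill$\square$

\section{Consequences and an example}\label{conseq}

We first prove Corollary C. Let $G=G([0,\ell];A,P)$; rescaling the interval makes it a subgroup of $\PL$. Take $1<p\in P$ and $a,c\in A$ with $0\leq c<c+(1+p)a<\ell$. Then $G$ contains the map with slope $p$ on $[c,c+a]$ and slope $1/p$ on $[c+a,c+(1+p)a]$ which is the identity elsewhere. Since $A$ is dense in $\BR$, these maps show that $(0,\ell)$ is an orbital. Taking $c=0$ shows that $\lambda(\ker\rho)=\lambda(G)$, that is, $G=\ker\lambda\cdot\ker\rho$. The orbital is non-abelian by Lemma \ref{minimal}(1), so Theorem B gives Corollary C.

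Next, (S1) turns our formula into a description of finiteness properties above the commutator subgroup.

\begin{cor}\label{coabelian}
Let $G$ be as in Theorem A or B, of type $F_m$, and let $G'\leq N\leq G$. The following are equivalent:
\begin{enumerate}
\item $N$ has type $F_m$;
\item $N$ has type $FP_m(R)$ for some ring $R$;
\item no point of $\conv_{\leq m}E(G)$ is represented by a character vanishing on $N$.
\end{enumerate}
If $G$ has type $F_\infty$ and $G/G'$ has torsion-free rank $d$, then $\Sigma^\infty(G)=\Sigma^d(G)$.
\end{cor}

The last sentence follows from Carath\'eodory's theorem on convex cones. The bound $d$ is attained by the direct powers of $F$ \cite[Sec.~3]{BGK}. Spahn and Zaremsky \cite{SZ} suggested looking among PL groups of type $F_\infty$ for one whose invariants decrease strictly in every dimension. By Corollary \ref{coabelian}, no subgroup of $F$ has that property.

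\medskip
{\bf Example:} The formula of Theorems A and B fails for some subgroups of $\PL$, even of type $F_\infty$ and with a single orbital. Define $\tau\in F_{2,3}=G([0,1];\BZ[\frac16],\langle2,3\rangle)$ by
$$\tau(x)=\tfrac23x\ \text{ on }[0,\tfrac12],\qquad \tau(x)=\tfrac43x-\tfrac13\ \text{ on }[\tfrac12,1],$$
and put $G=\langle F,\tau\rangle$. The map $\tau$ carries the dyadic points of $[0,1]$ onto the $F$-invariant set $[0,1]\cap\frac13\BZ[\frac12]$. Hence $\tau^{-1}F\tau\leq F$. The inclusion is proper: if $f\in F$ has support $(\frac12,1)$, then $\tau f\tau^{-1}$ has a breakpoint at $\frac13$.

All slopes of an element $g\in G$ have the same 3-adic valuation, which we denote by $-\psi(g)$. Then $\psi$ is a character with $\psi(F)=0$ and $\psi(\tau)=1$. So $G$ is a properly ascending HNN extension of $F$. It has type $F_\infty$, and $[-\psi]\notin\Sigma^1(G)$ by (S4). On the other hand, the two end characters are linearly independent on $F$, so $\psi$ is not in their span. Thus $\Sigma^m(G)^c\neq\conv_{\leq m}E(G)$ for every $m\geq1$.

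\begin{rem}
\rm{In the example the formula already fails in dimension 1. We have not determined the invariants of groups with non-abelian orbitals that are not tame. In particular we do not know whether the weaker equality $\Sigma^m(G)^c=\conv_{\leq m}\Sigma^1(G)^c$ holds for every subgroup of $\PL$ of type $F_m$. The inclusion $\supseteq$ for $m=2$ is a theorem of Kochloukova \cite{K02}.}
\end{rem}

\end{document}
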